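\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\X}{\mathbf X}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\rr}{\mathsf r}

\begin{document}
\title{Regularity beyond the Barenblatt Numbers\\ for Doubly Nonlinear Equations in Stationary Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In the mixed singular--degenerate regimes, the Barenblatt numbers are the exact limit of H\"older regularity for doubly nonlinear equations with measurable coefficients. We show that this is an effect of the time dependence of the coefficients. For nonnegative solutions and time-independent symmetric coefficients of arbitrary ellipticity ratio, we prove H\"older continuity in a larger range, and we bound the dimension of the discontinuity set outside that range. In an open set of exponents both results are optimal: solutions are H\"older continuous if $N<N_*=p+\frac{p(p-1)^2}{(p-2)(q+1-p)}$, and otherwise the largest possible dimension of the discontinuity set is $N-N_*$. For $p>2$, and for $p<2$ when $q>1-1/p$, they are optimal up to an error in the dimension smaller than $p/(p-2)^2$.
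\end{abstract}

\section{Introduction}

\subsection{Origins and framing of the topic}

The equation
\begin{equation}\label{proto}
\partial_t u^q-\dv\big(|Du|^{p-2}Du\big)=0,\qquad p>1,\quad q>0,
\end{equation}
contains the porous medium equation and the parabolic $p$-Laplacian. With $m=1/q$, the function $u^q$ solves the equation studied by Ciani, Henriques, Savchenko, Skrypnik and Yevgenieva \cite{CHSSY}.

\medskip\noindent{\it Classification.} Put $\varkappa:=q+1-p$. Diffusion near $u=0$ is fast if $\varkappa>0$ and slow if $\varkappa<0$. Near a positive extremum it is slow if $p>2$ and fast if $p<2$. The two behaviours conflict in the \emph{mixed regimes}
\begin{equation}\label{mixed}
(p-2)\,\varkappa>0 .
\end{equation}
We assume \eqref{mixed} throughout. It implies $(p-2)(q-1)>0$.

\medskip\noindent{\it Regularity Theory.} Outside the mixed regimes, bounded solutions are H\"older continuous for arbitrary measurable coefficients \cite{BDL,BDLS,LS}. Under \eqref{mixed} this is proved in \cite{CHSSY} for nonnegative solutions, provided that a Barenblatt number is positive. That condition reads
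\[
N<N_B:=\begin{cases}pq/\varkappa,&p>2,\\ p/(2-p),&p<2.\end{cases}
\]
The case $p>2$ had been treated by Gianazza and Jesus (see the account in \cite{CHSL}), and Skrypnik \cite{Sk} extended the result to signed solutions. Cassanello, Henriques, Kurki Sch\"atzler and Liao \cite{CHSL} then reached $N=N_B$. They also showed that for $N>N_B$ there are bounded nonnegative discontinuous solutions, with a coefficient $a(x,t)$ in front of $|Du|^{p-2}Du$.

\medskip\noindent{\it The issue of the coefficients.} For \eqref{proto} itself, the discontinuous solutions of \cite[Theorem 1.2]{CHSL} lie on the curves $N=N_*$, where
\begin{equation}\label{Nstar}
N_*:=p+\frac{p(p-1)^2}{(p-2)\varkappa}=\frac p{p-2}\Big(\frac{(p-1)q}{\varkappa}-1\Big)>N_B .
\end{equation}
This leaves two questions. What happens for $N>N_B$ when the medium is rough but does not change in time? And how large can the set of discontinuities be?

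\subsection{Main Results}

Let $\Omega\subset\R^N$ be open and $\Omega_T=\Omega\times(0,T)$. Let $\M(x)$ be a measurable symmetric matrix with $\Lambda^{-1}I\le \M(x)\le\Lambda I$, and write $|\xi|_x^2=\M(x)\xi\cdot\xi$. We study
\begin{equation}\label{eq}
\partial_tu^q-\dv\A(x,Du)=0\quad\text{in }\Omega_T,\qquad \A(x,\xi)=|\xi|_x^{p-2}\M(x)\xi .
\end{equation}
This includes $\A=a(x)|\xi|^{p-2}\xi$.

\begin{definition}
A \emph{solution} is a nonnegative, locally bounded function
$u\in C_{\rm loc}(0,T;L^{q+1}_{\rm loc}(\Omega))\cap L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc}(\Omega))$
that satisfies \eqref{eq} in distributions. Its \emph{discontinuity set} $\Sigma(u)$ consists of the points at which the essential oscillation over shrinking neighbourhoods does not tend to zero.
\end{definition}

We write $\dim$ for the Hausdorff dimension in the metric $|x-y|+|t-s|^{1/p}$, and set
\[
N_\flat:=\frac{pq^2}{(q-1)\varkappa}=N_*-\frac p{(p-2)(q-1)} .
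\]

\begin{theorem}\label{T1}
Assume \eqref{mixed} and $pq>p-1$; the latter is automatic if $p>2$. Let $u$ be a solution of \eqref{eq}.
\begin{itemize}
\item[(i)] If $N<N_\flat$, then $u$ is locally H\"older continuous, with an exponent depending only on $N,p,q,\Lambda$.
\item[(ii)] If $N\ge N_\flat$, then $\dim\Sigma(u)\le N-N_\flat$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let $2<p<\frac{23}8$, $q>p-1$ and $\Gamma_0:=\min\{8,\frac7{8(p-2)}\}$. Then (i) and (ii) also hold with $N_\flat$ replaced by
\[
N_\sharp:=\frac p{p-2}\Big((p-1)\min\Big\{\frac q\varkappa,\Gamma_0\Big\}-1\Big).
\]
In particular, they hold with $N_*$ whenever $q/\varkappa\le\Gamma_0$.
\end{theorem}

\begin{theorem}\label{T3}
Assume \eqref{mixed} and $N\ge N_*$. There are a ball $\Omega$, a matrix $\M$ as above and a solution $0\le u\le1$ of \eqref{eq} in $\Omega\times\R$ such that $\Sigma(u)\neq\emptyset$ and $\dim\Sigma(u)=N-N_*$.
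\end{theorem}

\subsection{Novelty and Significance}

When $q/\varkappa\le\Gamma_0$, Theorems \ref{T2} and \ref{T3} give the exact critical dimension and the exact maximal size of $\Sigma(u)$. Neither depends on the ellipticity ratio. In terms of the exponent $\lambda=m(p-1)$ of \cite{CHSSY}, this range is $\lambda\le\frac78$, $0<p-2\le\frac78(1-\lambda)$.

\begin{corollary}
Let $N=3$ and $2<p\le\frac{14}5$. For $q>p-1$, all solutions of all equations \eqref{eq} are continuous if and only if
\[
q<\frac{2(p-1)(2p-3)}{(p-2)(3-p)} .
\]
\end{corollary}

Indeed, $N_*=3$ means $q/\varkappa=1+\frac{(3-p)(p-2)}{p(p-1)}$, which is smaller than $\Gamma_0$ for these $p$. For $p=5/2$ the condition is $q<24$. With time-dependent coefficients it is $q\le9$.

Theorem \ref{T1} concerns both mixed regimes. For $p>2$ one always has $N_\flat=\frac q{q-1}N_B>N_B$. For $p<2$ one has $N_\flat>N_B$ exactly when $q+1/q<p/(p-1)$. Thus for every $N$ and every $p\in(1,2)$, solutions are H\"older continuous if $q$ is close enough to $p-1$. The restriction $p\ge 2N/(N+1)$, which is necessary for time-dependent coefficients, disappears there. Moreover $N_*-N_\flat<p/(p-2)^2$, and this bound is at most $1$ for $p\ge4$. So the critical dimension is determined to leading order as $q\to p-1$.

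Two things are not proved here. We do not close the gap between $N_\flat$ and $N_*$ outside the range $q/\varkappa\le\Gamma_0$, and we do not treat sign-changing solutions.

The $L^1$--$L^1$ Harnack inequality of \cite{CHSSY} holds for time-dependent coefficients, so it cannot give continuity beyond $N_B$. We replace it by two other integral inequalities.
\begin{itemize}
\item The first compares $u$ with a time dilation of itself, following an idea of B\'enilan and Crandall \cite{BC}. The comparison is made in a distance that extends to $p\ne2$ the contraction family of Chmaycem, Jazar and Monneau \cite{CJM}.
\item The second uses as a weight a power of a nonlinear potential of the discontinuity set. Its multiplier gives equality on the explicit solution of \cite{CHSL}, in the spirit of the method of Benguria and Depassier for travelling fronts \cite{BD}.
\end{itemize}
Theorem \ref{T3} transplants that explicit solution to a Cantor set. Coefficients adapted to Cantor sets were used for elliptic measure by David and Mayboroda \cite{DM}.

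\subsection{Structure of the paper}

Section \ref{S2} recalls the expansion of positivity and describes a solution near a point of large oscillation. Sections \ref{S3} and \ref{S4} prove the two integral inequalities. Section \ref{S5} turns them into a reduction of the oscillation away from a small set. Sections \ref{S6} and \ref{S7} prove the main theorems.

\section{Notations and Preliminary Results}\label{S2}

\subsection{Notations}

The data are $N,p,q,\Lambda$. The letter $\gamma$ denotes constants that depend only on the data and on exponents already fixed. Suprema, infima and oscillations are essential ones. We set
\[
Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^p,t_0+r^p).
\]
For $M,r>0$, the function $M^{-1}u(x_0+rx,t_0+M^\varkappa r^pt)$ solves an equation with the same data. For a solution with $0\le u\le1$ we put
\[
(w,\sigma):=\begin{cases}(u,\ \varkappa),&p>2,\\ (1-u,\ 2-p),&p<2.\end{cases}
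\]
In both regimes, diffusion is fast near $w=0$ and slow near $w=1$. We call $u$ \emph{normalized} if $0\le u\le1$ and $u$ is a solution in $Q_{R_0}$. Here $R_0$ is a fixed number, so large that $Q_{R_0}$ contains every cylinder needed in Lemmas \ref{L1}--\ref{L3} when they are applied below.

We use the standard chain rule in time \cite{AL}: \eqref{eq} may be tested with Lipschitz functions of $u$ times cutoffs. The same holds for a bounded function in $L^p(W^{1,p})$ whose time derivative lies in $L^{p'}(W^{-1,p'})+L^1$.

\subsection{Expansion of Positivity}

The next three lemmas are known. They use only the growth and coercivity of $\A$. In each, $0\le u\le1$ is a solution in a fixed spatial enlargement of $B_r$, during the times involved.

\begin{lemma}[{\cite[Lemma 2.6]{CHSSY} for $p>2$; \cite[Lemma 3.4, Remark 3.1]{LS} for $p<2$}]\label{L1}
For each $\theta\in(0,1)$ there are $c,c',\varepsilon\in(0,1)$ with the following property. If $0<k\le\frac12$ and $|B_r\cap\{w(\cdot,s)\ge k\}|\ge\theta|B_r|$, then
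\[
w\ge c'k\quad\text{in }B_{2r}\times\big(s+(1-\varepsilon)ck^\sigma r^p,\ s+ck^\sigma r^p\big).
\]
\end{lemma}

\begin{lemma}[{\cite{BHSS}; \cite[Lemma 2.8]{CHSSY}}]\label{L2}
Let $\varkappa<0$. There are $C,c>0$ such that $|B_r\cap\{u(\cdot,s)\ge k\}|\ge\frac14|B_r|$ implies
\[
u\ge ck\quad\text{in }B_{2r}\times\big(s+\tfrac12Ck^\varkappa r^p,\ s+Ck^\varkappa r^p\big).
\]
\end{lemma}

If $p>2$, the function $1-\max\{u,\frac12\}^q$ is comparable to $1-u$. It is a nonnegative supersolution of an equation of $p$-Laplace type, and so are its truncations from above. Kuusi's weak Harnack inequality therefore applies to it.

\begin{lemma}[{\cite[Theorem 1.1]{Ku}}]\label{L3}
Let $p>2$, let $V\ge0$ be such a supersolution in $B_{8r}\times[s,s+T]$, and put $\bar V=\fint_{B_r}V(x,s)\,dx$. Then
\[
\bar V\le\Big(\frac{C_1r^p}T\Big)^{\frac1{p-2}}+C_2\inf_{B_{4r}\times(s+T_1/2,\,s+T_1)}V,\qquad T_1=\min\{T,\ C_1r^p\bar V^{2-p}\}.
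\]
\end{lemma}

\subsection{Critical points}

Let $u$ be normalized and $\eta\in(0,1)$. We call $z_0\in Q_1$ \emph{$\eta$-critical} if $\osc_{Q_\eta(z_0)}u\ge1-\eta$. Just before such a point, $w$ is small on average but large on a small ball.

\begin{lemma}\label{crit}
Let $(x_0,t_0)$ be $\eta$-critical.
\begin{itemize}
\item[(i)] For each $\theta\in(0,1)$ there is $\tau_\theta\in(0,1)$ such that
\[
\fint_{B_4}w(x,t_0-\tau)\,dx\le\theta\qquad\text{if }0<\tau\le\tau_\theta\text{ and }\eta\le\eta(\theta,\tau).
\]
\item[(ii)] There is $L>1$, depending only on the data, such that if $Lr^p\le\tau\le4$, $r\le1$ and $\eta\le\eta(r)$, then
\[
\fint_{B_r(x_0)}w(x,t_0-\tau)\,dx\ge\frac12 .
\]
If $p>2$, then also
\[
\fint_{B_r(x_0)}\big(1-u(x,t_0-\tau)\big)dx\le\gamma\Big(\frac{r^p}\tau\Big)^{\frac1{p-2}} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
In each case we suppose that the claim fails and find a positive lower bound for $u$ or $1-u$ on a neighbourhood of $(x_0,t_0)$. The bound and the neighbourhood will not depend on $\eta$. This contradicts criticality once $\eta$ is small.

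(i) If the claim fails, then $w(\cdot,t_0-\tau)\ge\theta/2$ on a fraction $\theta/2$ of $B_4$. Apply Lemma \ref{L1} with $k$ chosen so that $t_0$ is the midpoint of the resulting time interval. This $k$ is at most $\theta/2$ if $\tau\le\tau_\theta$.

(ii) Let $p<2$. Define $k$ by $\frac34Ck^\varkappa r^p=\tau$, so that $k\le\frac13$ if $L$ is large. If the claim fails, then $u(\cdot,t_0-\tau)\ge k$ on a quarter of $B_r(x_0)$, and Lemma \ref{L2} applies.

Let $p>2$. Put $V=1-\max\{u,\frac12\}^q$, $s=t_0-\tau$, $T=2^p\tau/3$ and $h=(C_1r^p/T)^{1/(p-2)}$. If $\bar V\ge2h$, truncate $V$ from above so that $\bar V=2h$. Then $T_1=4\tau/3$, and Lemma \ref{L3} gives $V\ge h/C_2$ in $B_{4r}(x_0)\times(t_0-\tau/3,t_0+\tau/3)$. Hence $\bar V<2h$. This is the second estimate, and it implies the first for large $L$.
\end{proof}

\section{An $L^a_{\rm loc}$--$L^a_{\rm loc}$ Harnack Inequality}\label{S3}

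\begin{theorem}\label{H1}
Assume $pq>p-1$ and let $0<n_0<N_\flat/p$. There are $a>1$ and $\gamma$ such that every normalized solution satisfies
\[
\int_{B_2}w^a(x,s)\,dx\le\gamma\int_{B_4}w^a(x,t)\,dx+\gamma\,(t-s)^{n_0}\qquad\text{for }|t|\le2,\quad t-1\le s\le t .
\]
\end{theorem}

\subsection{Choice of the exponents}

The assumption $pq>p-1$ is equivalent to $N_\flat/p>1$. For $n>1$ put
\[
c_2=\frac{n\big(n(p-2)^2+4(p-1)\big)}{4(n-1)(p-1)},\qquad c_1=q+\frac n2(p-2)(q-1),\qquad c_0=\frac{(n-1)(p-1)(q-1)^2}4,
\]
and $\alpha=q-c_1/(2c_2)<q$. Then
\begin{equation}\label{disc}
c_1^2-4c_0c_2=q^2-n(q-1)\varkappa ,
\end{equation}
which is positive exactly when $n<N_\flat/p$. At $n=N_\flat/p$ we have $\alpha=q-2c_0/c_1$, which gives
\[
\alpha=\varkappa+\frac{(p-1)\varkappa}{q(pq-2p+2)} .
\]
If $p>2$, this yields $\alpha>\varkappa$ and $\alpha n>q^2/(q-1)>q$. If $p<2$, then $0<q(2p-2-pq)\le(p-1)^2/p$. Hence $\alpha\ge|\varkappa|/(p-1)$ and $\alpha n\ge q^2/((1-q)(p-1))>q$. By continuity we can fix $n$ with
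\begin{equation}\label{choice}
\max\{1,n_0\}<n<N_\flat/p,\qquad \alpha>|\varkappa|,\qquad \alpha n>q .
\end{equation}

If $p>2$, put $\iota=0$, $b=\alpha$ and $\rho(u)=u$. If $p<2$, fix $0<\iota<\min\{1/c_2,\ p-1,\ 1-1/n\}$, and put $b=1-\iota$ and $\rho(u)=u(1-u)$. In both cases $b>\sigma$ and $a:=bn>1$.

Let $v(u)$ be the function that vanishes at $w=0$ and satisfies
\[
v'(u)=u^{\alpha-1}(1-u)^{-\iota}.
\]
Then $|v|$ is comparable to $w^b$. With $\beta(u)=u^q$, define
\[
\phi=\frac{v'}{\beta'},\qquad \varpi=v'\rho,\qquad\omega=\frac1{\beta'\rho^2},\qquad
\F=\phi(u)\A(x,\xi),\qquad S=-\phi'(u)|\xi|_x^p .
\]
Note that $\varpi\omega=\phi/\rho$ and $\phi\rho^{p-1}\le\gamma w^{b-\sigma}$. Formally, $\partial_tv(u)=\dv\F+S$ with $\xi=Du$.

\subsection{A contraction inequality}

\begin{lemma}\label{acc}
Let $u_0,u_1\in(0,1)$ and $\xi_0,\xi_1\in\R^N$. Suppose $\delta:=v(u_1)-v(u_0)\neq0$, and put $Z=v'(u_1)\xi_1-v'(u_0)\xi_0$. Then
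\begin{equation}\label{acceq}
(n-1)(\F_1-\F_0)\cdot Z-\delta\,(S_1-S_0)\ \ge\ \frac{|\delta|}\gamma\sum_{i=0,1}\min\{|\delta|,\varpi_i\}\,\omega_i|\xi_i|^p ,
\end{equation}
where a subscript $i$ means evaluation at $(u_i,\xi_i)$.
\end{lemma}

\begin{proof}
For $s\in[0,1]$ define $(u,\xi)=(u_s,\xi_s)$ by
\[
v(u_s)=v(u_0)+s\delta,\qquad v'(u_s)\xi_s=v'(u_0)\xi_0+sZ .
\]
Put $Y=Z/\delta$ and
\[
j=-\frac{\phi'}\phi=\frac{q-\alpha}u-\frac\iota{1-u},\qquad \mu=(p-2)j-\frac{(p-1)(q-1)}u .
\]
The functions $\F$ and $S$ are absolutely continuous in $s$. Since $v''/v'=(q-1)/u-j$ and $\A$ is homogeneous,
\begin{align*}
\frac{d\F}{ds}&=\frac\delta{\beta'}\big[D_\xi\A\,Y+\mu\A\big],\\
\frac{dS}{ds}&=\frac\delta{\beta'}\Big[pj\,\A\cdot Y+\Big(j'+(p-1)j^2-\frac{p(q-1)j}u\Big)|\xi|_x^p\Big].
\end{align*}
Also $D_\xi\A\,Y\cdot Y\ge(p-1)(\A\cdot Y)^2/|\xi|_x^p$. Minimizing over the value of $\A\cdot Y$, we find that the left side of \eqref{acceq} is at least $\delta^2\int_0^1\mathcal R(u_s)|\xi_s|_x^p/\beta'(u_s)\,ds$, where
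\begin{align*}
\mathcal R&=-j'-(p-1)j^2+\frac{p(q-1)j}u-\frac{\big((n-1)\mu-pj\big)^2}{4(n-1)(p-1)}\\
&=-j'-c_2j^2+(c_1-1)\frac ju-\frac{c_0}{u^2}\\
&=\frac{c_1^2-4c_0c_2}{4c_2u^2}+\frac\iota{u(1-u)}+\frac{\iota(1-c_2\iota)}{(1-u)^2}\ \ge\ \frac1{\gamma\rho^2}.
\end{align*}
The last step uses \eqref{disc}.

It remains to bound $\int_0^1\omega(u_s)|\xi_s|^pds$ from below. Consider the values of $s$ with $|s-i|\le\gamma^{-1}\min\{1,\varpi_i/|\delta|\}$. For these, $|u_s-u_i|\le\rho(u_i)/2$, so $\omega$ and $v'$ are comparable to their values at $u_i$. The map $s\mapsto v'(u_s)\xi_s$ is affine. Hence the mean of its $p$-th power over this interval is at least $\gamma^{-1}|v'(u_i)\xi_i|^p$. This proves \eqref{acceq}.
\end{proof}

By continuity, \eqref{acceq} remains true when $u_i\in\{0,1\}$ and $\xi_i=0$, if we set $\F_i=0$, $S_i=0$ and $v'(u_i)\xi_i=0$.

\subsection{The equation for $v(u)$}

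Test \eqref{eq} with $(u+\varepsilon)^{s+1-p}$ times a cutoff, where $s<p-1$, and let $\varepsilon\to0$. This shows that
\[
u^{s-p}|Du|^p\in L^1_{\rm loc}\qquad\text{for all }s>\max\{0,-\varkappa\}.
\]
For $p<2$, testing with $(1-u+\varepsilon)^{s+1-p}$ shows in the same way that $(1-u)^{s-p}|Du|^p\in L^1_{\rm loc}$ for all $s>0$.

We use the first fact with $s=\alpha p$, $p'(\alpha-\varkappa)$ and $\alpha-\varkappa$, which \eqref{choice} allows. We use the second with $s=p(1-\iota)$, $p-\iota p'$ and $p-1-\iota$. It follows that, locally,
\[
Dv(u)\in L^p,\qquad\F\in L^{p'},\qquad|S|\le\gamma\,\phi\rho^{-1}|Du|^p\in L^1 .
\]
Now test \eqref{eq} with $\phi$ evaluated at the truncation of $u$ to $[\varepsilon,1-\varepsilon]$. Dominated convergence gives
\begin{equation}\label{veq}
\partial_tv(u)=\dv\F+S .
\end{equation}

\subsection{Proof of Theorem \ref{H1}}

Translate time so that $t=0$. Let $\zeta=\zeta_0^{pa/\sigma}$, where $\zeta_0$ is a smooth cutoff supported in $B_4$ and equal to $1$ on $B_2$. Then $|D\zeta|^p\zeta^{1-p}\le\gamma\zeta^{1-\sigma/a}$. For $0<T\le1$ put
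\[
I(s)=\int w^a(x,s)\,\zeta\,dx,\qquad E(T)=\sup_{[-T,0]}I .
\]
By H\"older's inequality,
\begin{equation}\label{cut}
\int_{-T}^0\!\int w^{a-\sigma}|D\zeta|^p\zeta^{1-p}\,dx\,ds\le\gamma\,T\,E(T)^{1-\sigma/a}.
\end{equation}

\medskip\noindent\textbf{Step 1: an energy estimate.}
Let $h=\varpi^n\omega$ if $p>2$, and $h=\varpi^n\omega+w^{a-2}$ if $p<2$. Since $\alpha n>q$ and $a>1$, the function $h$ is integrable on $(0,1)$. Let $\psi$ be its primitive that vanishes at $w=0$.

We have $|\psi|\le\gamma w^{a-q}$ if $p>2$ and $|\psi|\le\gamma w^{a-1}$ if $p<2$. In both cases, the primitive of $\psi\beta'$ that vanishes at $w=0$ lies between $0$ and $\gamma w^a$, and $|\psi|^ph^{1-p}\le\gamma w^{a-\sigma}$. Test \eqref{eq} with $\psi(u)\zeta$, after truncating $h$ from above. Young's inequality and \eqref{cut} give
\begin{equation}\label{energy}
\int_{-T}^0\!\int\varpi^n\omega\,|Du|^p\zeta\,dx\,ds\le\gamma E(T)+\gamma\,T\,E(T)^{1-\sigma/a}.
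\end{equation}

\medskip\noindent\textbf{Step 2: a dilated solution.}
Let $\vartheta\in(0,\frac12)$ be small and let $s_0\in[-\vartheta T,0]$. Put $\lambda=T/(T+s_0)\in[1,1+2\vartheta]$ and $\kappa=\varkappa/(p-2)>0$. Define $\Phi:[0,1]\to[0,1]$ by
\[
\Phi(u)^{-\kappa}-1=\lambda^{\frac1{p-2}}\big(u^{-\kappa}-1\big).
\]
Then
\[
(\Phi')^{p-2}=\lambda\,\frac{\beta'(\Phi)}{\beta'(u)},\qquad|\Phi(u)-u|\le\gamma\vartheta\,u(1-u),\qquad|\Phi'-1|+u|\Phi''|\le\gamma\vartheta .
\]
For $s\in[-T,s_0]$ set
\[
u_0(x,s)=u(x,s),\qquad u_1(x,s)=\Phi\big(u(x,-T+\lambda(s+T))\big).
\]
We derive an equation for $v(u_1)$ as in \eqref{veq}, with the multiplier $\phi(\Phi)(\Phi')^{p-1}$ in place of $\phi$. Because $\A$ does not depend on time, the result is
\[
\partial_sv(u_1)=\dv\F_1+S_1+e,\qquad e=-(p-1)\,\phi(u_1)\frac{\Phi''}{(\Phi')^2}|Du_1|_x^p .
\]
In particular $|e|\le\gamma\vartheta\,\varpi_1\omega_1|Du_1|^p$.

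\medskip\noindent\textbf{Step 3: comparison.}
Let $\delta=v(u_1)-v(u_0)$. Test the equation for $\delta$ with $\zeta\,(|\delta|^{n-1}-\varepsilon^{n-1})_+\operatorname{sgn}\delta$ and apply Lemma \ref{acc} on $\{|\delta|>\varepsilon\}$. The error $\varepsilon^{n-1}(|S_0|+|S_1|)$ tends to zero in $L^1$ as $\varepsilon\to0$. For the terms containing $D\zeta$ we use
\[
|\F_i||D\zeta|\le\vartheta\,\varpi_i\omega_i|Du_i|^p\zeta+\gamma_\vartheta\,w_i^{b-\sigma}|D\zeta|^p\zeta^{1-p},\qquad|\delta|\le\gamma(w_0^b+w_1^b).
\]
Together with \eqref{cut}, this yields
\begin{multline*}
\frac1n\int|\delta|^n\zeta\,dx\,\Big|_{-T}^{s_0}\le
\sum_{i=0,1}\iint|\delta|^{n-1}\Big(\gamma\vartheta\varpi_i-\frac1\gamma\min\{|\delta|,\varpi_i\}\Big)\omega_i|Du_i|^p\zeta\,dx\,ds\\
+\gamma_\vartheta\,T\,E(T)^{1-\sigma/a}.
\end{multline*}
For small $\vartheta$, the bracket is positive only where $|\delta|\le\gamma^2\vartheta\varpi_i$. The sum is therefore at most $\gamma\vartheta^n$ times the left side of \eqref{energy}.

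At time $-T$ we have $|\delta|\le\gamma\vartheta w^b$. At time $s_0$ we have $u_1=\Phi(u(\cdot,0))$, so $I(s_0)\le\gamma I(0)+\gamma\int|\delta(x,s_0)|^n\zeta\,dx$. Apply Young's inequality to $TE(T)^{1-\sigma/a}$ and take the supremum over $s_0$:
\[
E(\vartheta T)\le\gamma I(0)+\gamma\vartheta^nE(T)+\gamma_\vartheta T^{a/\sigma}.
\]
Here $\gamma$ does not depend on $\vartheta$, and $a/\sigma>n>n_0$. Fix $\vartheta$ with $\gamma\vartheta^n\le\frac12\vartheta^{n_0}$. Induction gives $E(\vartheta^i)\le2\gamma I(0)+\gamma'\vartheta^{in_0}$ for all $i\ge0$, which proves the theorem. \qed

\section{A Weighted Integral Harnack Inequality}\label{S4}

In this section $2<p<\frac{23}8$. Fix $\Gamma$ with $1<\Gamma<\min\{q/\varkappa,\Gamma_0\}$, and put
\[
N_\Gamma=\frac{p\big((p-1)\Gamma-1\big)}{p-2},\qquad
k=\frac{N_\Gamma(p-1)}{N_\Gamma-p}=\frac{(p-1)\Gamma-1}{\Gamma-1},\qquad
\ell=k+1-p=\frac{p-2}{\Gamma-1}.
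\]

\begin{theorem}\label{H2}
Let $0\le\nu\in L^\infty(B_4)$, and let $G\in W_0^{1,p}(B_4)$ solve $-\dv\A(x,DG)=\nu$. For every normalized solution and $-2\le t_1<t_2\le2$,
\[
\int_{B_4}G^ku^q(x,t_1)\,dx\le\gamma\int_{B_4}G^ku^q(x,t_2)\,dx+\gamma\int_{t_1}^{t_2}\!\!\int_{B_4}(1-u)^{p-2}G^\ell\,\nu\,dx\,dt .
\]
The constant $\gamma$ does not depend on $\nu$.
\end{theorem}

\subsection{The multiplier}

Put $R=(p-2)\Gamma\le\frac78$. For $s\in(0,1)$ let $y=s^{1/(\Gamma-1)}$, $z=y/(1-y)$ and $\xi_*=s(1-y)$, and define
\[
g(s)=z^{-R}\Big(\frac1{p-2}-z\Big),\qquad f(s)=\frac{\xi_*^{p-1}z^{-R}(1+z)}{p-2}.
\]

\begin{lemma}\label{alg}
The function $g$ is decreasing. For all $s\in(0,1)$ and $\xi,\chi\in\R^N$,
\[
-g'|\xi|_x^p-kg\,\A(x,\xi)\cdot\chi+f'\,\A(x,\chi)\cdot\xi+\ell f\,|\chi|_x^p\ge0 .
\]
\end{lemma}

\begin{proof}
We have $\xi_*\partial_s=(\Gamma-1)^{-1}z\partial_z$ and $\xi_*=z^{\Gamma-1}(1+z)^{-\Gamma}$. Put $m=\Gamma(1-y)+(1-R)y$, so that $m\in[\frac18,8]$. Differentiation gives
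\[
-g'\xi_*^p=m\,\ell f,\qquad kg\,\xi_*^{p-1}=\frac{(p-1)m-1}{p-2}\,\ell f,\qquad -f'\xi_*=\frac{p-1-m}{p-2}\,\ell f .
\]
After division by $\ell f$, each side is affine in $y$, so it is enough to compare the values at $y=0$ and $y=1$. In particular $g'<0$, which settles the case $\chi=0$.

For $\chi\ne0$, write $|\xi|_x=X\xi_*|\chi|_x$. Let $\varphi$ be the angle between $\xi$ and $\chi$ in the metric $\M(x)$. The expression in the lemma equals $\ell f|\chi|_x^p$ times
\[
mX^p+1-\cos\varphi\,\Big(\frac{(p-1)m-1}{p-2}X^{p-1}+\frac{p-1-m}{p-2}X\Big).
\]
This is affine in $\cos\varphi$, so it suffices to treat $\cos\varphi=\pm1$. We may assume $X>0$.

For $\cos\varphi=1$ it equals $e(X)+mX^pe(1/X)$, where
\[
e(X)=\frac{X^{p-1}-1-(p-1)(X-1)}{p-2}\ge0 .
\]
For $\cos\varphi=-1$ it equals
\[
\mathcal P(X,m)=m(X^p+X^{p-1})+1+X+(m-1)\frac{X^{p-1}-X}{p-2}.
\]
Since $\mathcal P(X,m)=mX^p\,\mathcal P(1/X,1/m)$, we may assume $X=\exp(-l)$ with $l\ge0$. Then $\mathcal P>0$ for $m\le1$. As $\mathcal P$ is affine in $m$, only $m=8$ remains.

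Put $\tau=X^{p-2}\in(0,1]$. The logarithmic mean is at most the arithmetic mean, so $(1-\tau)/(p-2)\le l(1+\tau)/2$. Therefore
\[
\mathcal P(X,8)/X\ge8\tau+1+\exp(l)-\tfrac72\,l\,(1+\tau).
\]
The right side is affine in $\tau$. At $\tau=0$ its minimum over $l$ is $\frac92-\frac72\log\frac72>0$. At $\tau=1$ its minimum is $16-7\log7>0$.
\end{proof}

\subsection{Proof of Theorem \ref{H2}}

Let $\bar q=(p-1)\Gamma/(\Gamma-1)$. The condition $\Gamma<q/\varkappa$ means $q<\bar q$. In the variable $y$, with $B$ the Beta function,
\[
\int_0^1g\,d(s^{\bar q})=(p-1)\Gamma\Big(\frac{B(\Gamma,R+1)}{p-2}-B(\Gamma+1,R)\Big)=0 .
\]
The function $g$ changes sign once, from positive to negative, and $s^{q-\bar q}$ is decreasing. Hence $\int_0^1g\,d(s^q)\in(0,\infty]$. By monotone convergence we can fix $\varepsilon_1\in(0,\frac14)$ with
\[
c:=\int_0^1g\big(\varepsilon_1+(1-\varepsilon_1)s\big)\,d(s^q)>0 .
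\]
For $\varepsilon\in(0,\frac14)$ put $\mu=1-\varepsilon_1-\varepsilon$ and $\tilde u=\varepsilon_1+\mu u$, and let
\[
H(u)=\int_0^ug(\varepsilon_1+\mu s)\,d(s^q).
\]
Since $g$ decreases, $H$ is a concave function of $u^q$ and $H(1)\ge c$. So $cu^q\le H(u)\le g(\varepsilon_1)u^q$.

The potential $G$ is nonnegative and bounded. Put $\chi=DG/G$ where $G>0$. Testing \eqref{eq} with $G^kg(\tilde u)$ gives
\[
\mu^{p-1}\int G^kH(u)\,dx\,\Big|_{t_1}^{t_2}=\iint G^k\big[-g'(\tilde u)|D\tilde u|_x^p-kg(\tilde u)\,\A(x,D\tilde u)\cdot\chi\big]dx\,dt .
\]
At almost every time, test the equation for $G$ with $f(\tilde u)\big((G+\varepsilon')^\ell-\varepsilon'^{\,\ell}\big)$ and let $\varepsilon'\to0$. This gives
\[
\int G^k\big[f'(\tilde u)\,\A(x,\chi)\cdot D\tilde u+\ell f(\tilde u)|\chi|_x^p\big]dx=\int f(\tilde u)\,G^\ell\nu\,dx .
\]
Adding the two identities and using Lemma \ref{alg}, we get
\[
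\mu^{p-1}\int G^kH(u)\,dx\,\Big|_{t_1}^{t_2}\ge-\iint f(\tilde u)\,G^\ell\nu\,dx\,dt .
\]
Finally, $f(s)\le\gamma(1-s)^{p-2}$ on $[\varepsilon_1,1)$. Letting $\varepsilon\to0$ completes the proof. \qed

\section{Reduction of the Oscillation}\label{S5}

Let $N_\circ=N_\flat$ in the setting of Theorem \ref{T1}, and $N_\circ=N_\sharp$ in that of Theorem \ref{T2}.

\begin{propo}\label{P}
Let $d\ge0$ and $d>N-N_\circ$. There is $\eta>0$, depending only on the data and $d$, with the following property. For every normalized solution, the set of $\eta$-critical points is covered by finitely many cylinders $Q_{r_i}(z_i)$ with $\sum_ir_i^d\le\frac12$. In particular, if $d=0$ there are no $\eta$-critical points.
\end{propo}

We choose a small $r$ first and $\eta$ last. We may assume that an $\eta$-critical point $(x_0,t_0)$ exists. Let $K\subset B_1$ be the spatial projection of the critical set.

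\subsection{Localization in time}

We claim that if $\eta$ is small in terms of $r$, then any two critical points $(x,t)$ and $(x',t')$ satisfy
\begin{equation}\label{slab}
|t'-t|<r^p .
\end{equation}
Suppose $t'-t\ge r^p$. Put $r'=L^{-1/p}r$ and fix $\theta<\frac12(r'/4)^N$. At time $t-\tau_\theta$, Lemma \ref{crit}(i) for $(x,t)$ gives $\int_{B_4}w\le\theta|B_4|$. At the same time, Lemma \ref{crit}(ii) for $(x',t')$ gives $\int_{B_4}w\ge\frac12|B_{r'}|$. These are incompatible.

\subsection{The case $N_\circ=N_\flat$}

Choose $0<n_0<N_\flat/p$ with $d>N-pn_0$. By Lemma \ref{crit}(i) with $\theta=r^{pn_0}$, there is $t\in[t_0-r^p,t_0)$ such that $\int_{B_4}w^a(x,t)\,dx\le\gamma r^{pn_0}$. Put $s=t_0-(L+1)r^p$. Theorem \ref{H1} gives
\[
\int_{B_2}w^a(x,s)\,dx\le\gamma r^{pn_0}.
\]
On the other hand, \eqref{slab}, Lemma \ref{crit}(ii) and Jensen's inequality give
\[
\int_{B_r(y)}w^a(x,s)\,dx\ge2^{-a}|B_r|\qquad\text{for every }y\in K .
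\]
So a maximal $2r$-separated subset $\{y_i\}$ of $K$ has at most $\gamma r^{pn_0-N}$ elements. By \eqref{slab}, the cylinders $Q_{2r}(y_i,t_0)$ cover the critical set. For small $r$ we have $\sum_i(2r)^d\le\gamma r^{d+pn_0-N}\le\frac12$.

\subsection{The case $N_\circ=N_\sharp$}

If $N\le p$, then $N<N_\flat$ and the previous case applies with $d=0$. So let $N>p$. Choose $\Gamma$ as in Section \ref{S4} with $d>N-N_\Gamma$. Decreasing $d$ if necessary, we may assume
\begin{equation}\label{dd}
p<N-d<N_\Gamma .
\end{equation}

Let $r$ be a small negative power of $2$. Frostman's construction \cite[proof of Theorem 8.8]{Ma}, stopped at scale $r$, gives a density $\nu\ge0$ with these properties:
\begin{itemize}
\item $\nu$ is constant on each dyadic cube of side $r$ that meets $K$, and vanishes elsewhere;
\item every dyadic cube of side $\varrho\in[r,1]$ has $\nu$-measure at most $\varrho^d$;
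\item $K$ is covered by disjoint dyadic cubes, of sides $\varrho_i\in[r,1]$, for which equality holds.
\end{itemize}
If $\sum_i(\sqrt N\varrho_i)^d\le\frac12$, then \eqref{slab} gives the required cover. Otherwise $\nu(\R^N)\ge1/\gamma$, and we show that this is impossible.

Let $G$ be as in Theorem \ref{H2}. We use the potential estimates of Kilpel\"ainen and Mal\'y \cite{KM}, in the form for zero boundary values given in \cite{PV}. Together with the weak Harnack inequality, they give
\[
\inf_{B_2}G\ge\frac1\gamma,\qquad G(x)\le\gamma\int_0^{16}\Big(\frac{\nu(B_\varrho(x))}{\varrho^{N-p}}\Big)^{\frac1{p-1}}\frac{d\varrho}\varrho .
\]
We have $\nu(B_\varrho(x))\le\gamma\varrho^d$ for all $\varrho>0$, and $\nu\le r^{d-N}$ pointwise. Therefore
\[
\sup G^\ell\le\gamma r^{-p\varsigma},\qquad\varsigma=\frac{N-d-p}{N_\Gamma-p}<1 .
\]
By \eqref{dd} we can choose $k'$ with $k<k'<\frac{(N-d)(p-1)}{N-d-p}$. Since $\int\nu(B_\varrho(x))\,dx\le\gamma\varrho^N$, Minkowski's inequality gives
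\[
\|G\|_{L^{k'}}\le\gamma\int_0^{16}\varrho^{\frac{N-d}{k'}-\frac{N-d-p}{p-1}}\,\frac{d\varrho}\varrho\le\gamma .
\]

Fix $\theta\in(0,1)$ and apply Theorem \ref{H2} with $t_1=t_0-1$ and $t_2=t_0-\tau_\theta$. We estimate its three terms.

The left side is at least $1/\gamma$, by Lemma \ref{crit}(ii) on the ball of radius $L^{-1/p}$ centred at $x_0$.

The first term on the right is at most $\gamma\theta^{1-k/k'}$, by H\"older's inequality and Lemma \ref{crit}(i).

For the last term, note that each cube carrying $\nu$ lies in a ball of radius $2\sqrt Nr$ centred at a point of $K$. Let $r$ be small in terms of $\tau_\theta$. By \eqref{slab}, Lemma \ref{crit}(ii) and Jensen's inequality (recall $p-2<1$), the mean of $(1-u)^{p-2}$ over the cube is at most $\gamma r^p/\tau_\theta$ at every time in $[t_1,t_2]$.

Altogether,
\[
\frac1\gamma\le\gamma\theta^{1-k/k'}+\frac\gamma{\tau_\theta}\,r^{p(1-\varsigma)} .
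\]
This is false if we choose first $\theta$ and then $r$ small. Proposition \ref{P} is proved. \qed

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S6}

On a cylinder where $\eta M/2\le u\le M$, the rescaled function $(u/M)^q$ solves an equation of $p$-Laplace type whose structure constants depend only on the data and $\eta$. It is then H\"older continuous with uniform estimates \cite[Chapters III and IV]{DiB}.

\subsection{H\"older continuity}

Let $N<N_\circ$, and write $Q^M_\varrho=B_\varrho(x_0)\times(t_0-M^\varkappa\varrho^p,t_0+M^\varkappa\varrho^p)$. Suppose $u\le M$ in $Q^M_\varrho\subset\Omega_T$. By scaling and Proposition \ref{P} with $d=0$, the oscillation of $u$ in $Q^M_{\eta\varrho/R_0}$ is less than $(1-\eta)M$. So in that cylinder
\[
\text{either}\quad u\le M':=(1-\eta/2)M\qquad\text{or}\quad u\ge\eta M/2 .
\]
In the first case, the cylinder contains $Q^{M'}_{c\varrho}$ for some $c\in(0,1)$ depending only on the data, and we repeat the argument there. In the second case, the estimate for $p$-Laplace type equations applies. Thus the oscillation decays geometrically along cylinders whose sides shrink geometrically, at rates that depend only on the data. This proves (i).

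\subsection{The discontinuity set}

Let $N\ge N_\circ$ and $d>N-N_\circ$, and take $\eta$ from Proposition \ref{P}. At a point of $\Sigma(u)$, the essential lower limit of $u$ is $0$, since otherwise $u$ would be continuous there. The essential upper limit $\bar u$ is positive. Hence $\Sigma(u)$ is covered by the countably many sets
\[
\Sigma_{M,j}=\big\{z\in\Sigma(u):\ \bar u(z)\ge(1-\eta)M,\ \ Q_{1/j}(z)\subset\Omega_T,\ \ u\le M\text{ in }Q_{1/j}(z)\big\},
\]
with $M>0$ rational and $j\in\mathbb N$. Rescaling $u$ and $t$ does not change the dimension, so it is enough to treat $M=1$.

Let $Q_\varrho(z)$ meet $\Sigma_{1,j}$, with $\varrho$ small in terms of $j$. Then $u\le1$ in $Q_{R_0\varrho}(z)$. After rescaling, $u$ is normalized and every point of $\Sigma_{1,j}\cap Q_\varrho(z)$ is $\eta$-critical. By Proposition \ref{P}, this set is covered by cylinders with radii satisfying $\sum_i\varrho_i^d\le\frac12\varrho^d$.

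Discard the cylinders that miss $\Sigma_{1,j}$ and iterate. After $l$ steps the sum is at most $2^{-l}\varrho^d$. So $\Sigma_{1,j}$ has zero $d$-dimensional Hausdorff measure, and (ii) follows. \qed

\section{Proof of Theorem \ref{T3}}\label{S7}

Write $n=N_*$, so that $p<n\le N$. The number $n$ need not be an integer.

\subsection{The radial profile}

Put $c=(p-1)/\varkappa$ and $C_*=p\big(\frac{cp}{p-2}\big)^{p-1}$. For $r>0$ and $t<0$ let
\[
W=\operatorname{sgn}(p-2)\Big(\frac{r^p}{C_*|t|}\Big)^{\frac1{p-2}},\qquad U(r,t)=(1+W)_+^{-c}.
\]
For $t\ge0$ put $U=0$ if $p>2$, and $U=1$ if $p<2$. Since $(p-1)(c+1)=qc$,
\[
|U_r|^{p-2}U_r=-\frac{rW}{p|t|}(1+W)_+^{-qc}.
\]
By \eqref{Nstar}, $n+\frac p{p-2}=\frac{pqc}{p-2}$. Hence, where $U>0$ and $t<0$,
\[
r^{1-n}\big(r^{n-1}|U_r|^{p-2}U_r\big)_r=-\frac{qc\,W}{(p-2)|t|}(1+W)^{-qc-1}=\partial_tU^q .
\]
For $r>0$, the function $U$ and the flux are continuous across the free boundary, and $U$ is continuous across $t=0$. So the equation holds weakly in $\{r>0\}$. Also $0\le U\le1$ and $|U_r|\le\gamma/r$. For integer $n$, this is the type of explicit solution found in \cite{CHSL}.

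\subsection{A radial variable of fractional dimension}

\begin{lemma}\label{geo}
Let $1<n\le N$. There are a ball $\Omega\subset\R^N$, a Lipschitz function $\rr\ge0$ on $\Omega$ and a vector field $\X$ with the following properties. The set $\{\rr=0\}$ is nonempty and has dimension $N-n$, and $|\{\rr<\varepsilon\}|\le\gamma\varepsilon^n$. In $\{\rr>0\}$,
\[
\dv\X=0,\qquad\X\cdot D\rr=\rr^{1-n},\qquad|\X|\le\gamma\,\rr^{1-n}.
\]
\end{lemma}

\begin{proof}
If $n$ is an integer, take $\rr=|x'|$ and $\X=x'/|x'|^n$ with $x'\in\R^n$. Otherwise write $n=j+1-s$, with $j\ge1$ an integer and $s\in(0,1)$. We work in the variables $(y,x')\in\R\times\R^j$. Nothing will depend on the remaining $N-j-1$ variables.

Let $\mathcal C\subset[0,1]$ be the symmetric Cantor set with ratio $\theta=2^{-1/s}$. It has dimension $s$. Generation $i$ consists of $2^i$ intervals, and the central gap of each has half-length $l_i=\theta^i(1-2\theta)/2$. Put $\mathsf d(y)=\operatorname{dist}(y,\mathcal C)$ and $\varrho=|x'|$. For $0<r<l_0$ define
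\[
P(r)=\int_\R(r-\mathsf d)_+^{j-1}dy,\qquad\Psi(y,r)=\frac1{P(r)}\int_{-\infty}^y(r-\mathsf d)_+^{j-1}dy' ,
\]
where $(\cdot)_+^0$ is the indicator of positivity. The set $\{\mathsf d<r\}$ consists of about $r^{-s}$ intervals of length comparable to $r$. Hence $P$ is comparable to $r^{n-1}$, and $0\le P'\le\gamma P/r$.

Let $a$ be the midpoint of a gap of generation $i$. Then $\Psi(a,r)$ does not depend on $r$ for $r\le l_i/\theta$. Indeed, for such $r$ the $r$-neighbourhoods of the $2^i$ pieces of $\mathcal C$ are disjoint and congruent, and each is symmetric about its midpoint. For the two unbounded gaps we take $a=\pm\infty$.

We claim that
\begin{equation}\label{Psi}
|\Psi_r(y,r)|\le\gamma\,\varrho^{j-1}/P(r)\qquad\text{where }\varrho=r-\mathsf d(y)>0 .
\end{equation}
To see this, we choose a midpoint $a$ as follows.
\begin{itemize}
\item If $\mathsf d(y)>\theta r$, let $a$ be the midpoint of the gap containing $y$. Between $y$ and $a$, the function $r-\mathsf d$ decreases from $\varrho$ with unit slope.
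\item If $\mathsf d(y)\le\theta r$, then $\varrho$ is comparable to $r$. Choose $i$ with $l_i<r\le l_{i-1}$, and let $a$ be the midpoint of the interval of generation $i$ nearest to $y$. Then $|y-a|\le\gamma r$, and $\mathsf d<r$ between $y$ and $a$.
\end{itemize}
In both cases $\Psi(y,r)=\text{const}+J/P(r)$, where $J=\int_a^y(r-\mathsf d)_+^{j-1}dy'$ satisfies $|J|\le\gamma r\varrho^{j-1}$ and $|J_r|\le\gamma\varrho^{j-1}$. This proves \eqref{Psi}.

Now put $\mathsf R=\varrho+\mathsf d(y)$ and $\psi(y,\varrho)=\Psi(y,\mathsf R)$, and define
\[
\X=\varrho^{1-j}\Big(-\psi_\varrho,\ \psi_y\,\frac{x'}\varrho\Big),\qquad\rr=\Big(n\int_0^{\mathsf R}P(r)\,dr\Big)^{1/n}.
\]
The field $\X$ is divergence free where $\varrho>0$. It has no flux through $\{\varrho=0,\ y\notin\mathcal C\}$, because $\psi(\cdot,0)$ is constant on each gap.

We have $\psi_\varrho=\Psi_r$ and $\psi_y=\varrho^{j-1}/P+\mathsf d'\Psi_r$. So $\X\cdot D\mathsf R=1/P(\mathsf R)$, and $|\X|\le\gamma/P(\mathsf R)$ by \eqref{Psi}. Finally, $\rr$ is comparable to $\mathsf R$, and $D\rr=P(\mathsf R)\,\rr^{1-n}D\mathsf R$ is bounded. All assertions follow, with $\Omega$ the ball of radius $l_0/2$ centred at the origin.
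\end{proof}

\subsection{Conclusion}

Put $\mathbf Y=\rr^{n-1}\X$ and
\[
\M=\mathbf Y\otimes\mathbf Y+I-\frac{D\rr\otimes D\rr}{|D\rr|^2}.
\]
Both $\mathbf Y$ and $D\rr$ are bounded, and $\mathbf Y\cdot D\rr=1$. Hence $\M$ is bounded and uniformly elliptic. Moreover $|D\rr|_x=1$ and $\A(x,D\rr)=\mathbf Y$.

Let $u(x,t)=U(\rr(x),t)$. In $\{\rr>0\}$,
\[
\dv\A(x,Du)=\dv\big(\rr^{n-1}|U_r|^{p-2}U_r\,\X\big)=\big(r^{n-1}|U_r|^{p-2}U_r\big)_r\,\X\cdot D\rr=\partial_tu^q .
\]
We have $|Du|\le\gamma/\rr$ and $|\{\rr<\varepsilon\}|\le\gamma\varepsilon^n$, with $n>p$. So $Du\in L^p_{\rm loc}$, and cutting off test functions on $\{\rr<\varepsilon\}$ produces an error $O(\varepsilon^{n-p})$. Thus $u$ is a solution in $\Omega\times\R$.

The function $u$ is continuous except on $\{\rr=0\}\times\{0\}$. At each point of this set its oscillation is $1$. The set has dimension $N-N_*$. \qed

\end{document}
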